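# Optimal local asymptotic normality for finite-rank quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum local asymptotic normality replaces $n$ copies of a state near a fixed centre by a classical-quantum Gaussian shift. Lahiry and Nussbaum proved it for finite-dimensional states of known rank with distinct nonzero eigenvalues, on small neighbourhoods and with an unspecified polynomial rate. They conjectured an extension to infinite dimension. We prove the conjecture and remove the other restrictions. Let the centre have finite rank $r$ and arbitrary multiplicities, on any separable Hilbert space. The i.i.d. model of *all* states within Bures distance $\delta$ of the centre is then within Le Cam distance $C(\delta+n^{-1/2})$ of a Gaussian shift tensored with a Poisson state. The Poisson factor is trivial for states of rank $r$. The constant depends only on a lower bound for the smallest nonzero eigenvalue. For $r\ge2$ and $\delta\ge n^{-1/2}$ we prove a matching lower bound, so the approximation holds exactly on the neighbourhoods that shrink.

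*Keywords and phrases:* low rank states, quantum LAN, Le Cam distance, Poisson states, random purification.

## 1 Introduction

Le Cam's theory solves a statistical problem by moving it to a simpler experiment [16]. Local asymptotic normality (LAN) is the main example: a regular i.i.d. model, restricted to a small neighbourhood, can be converted into a Gaussian shift and back with little error. Three questions then arise. Which models admit such a conversion, how large may the neighbourhood be, and how small is the error?

For quantum models the conversions are channels. They were constructed for qubits in [8, 10], and by Kahn and Guţă [13] for faithful finite-dimensional states with simple spectrum. Butucea, Guţă and Nussbaum [1] treated pure states in infinite dimension. Lahiry and Nussbaum [15] extended [13] to states of rank $r$ with distinct nonzero eigenvalues, and conjectured the form of the limit in infinite dimension. More recently, Yamaguchi and Tajima [24] allowed arbitrary rank and multiplicities for finite-dimensional *unitary* models, in which the spectrum is fixed. They obtained conversion errors $O(n^{-1/2+\kappa})$ for every $\kappa>0$. Two-way channels are also the tool behind recent results on cloning [4]. A parallel theory, based on weak convergence and likelihood ratios [5, 9, 14, 23], needs fewer spectral assumptions but does not bound the Le Cam distance. The finite-sample bounds of [18] concern the outcome of one particular measurement.

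We answer the three questions for every centre of finite rank. First, we prove LAN in any dimension and with any multiplicities, for a model in which the spectrum, the eigenvectors and the rank are all unknown. This contains the conjecture of [15]. Eigenvalues that emerge from the kernel of the centre contribute an independent Poisson factor.

Second, we show that the error on a neighbourhood of radius $\delta$ is $O(\delta+n^{-1/2})$, uniformly in the dimension and in the gaps between nonzero eigenvalues. In the parametrization of [15], this extends the admissible exponents from $\beta<1/9$, $\gamma<1/4$ to $\beta,\gamma<1/2$, with error $O(n^{-1/2+\beta\vee\gamma})$.

Third, we show that the order $\delta$ cannot be improved at any mixed centre.

The proof starts from random purification, due to Tang, Wright and Zhandry [21]. See [7, 20] for further developments and [25] for its use in attaining the Holevo bound. We combine it with Poisson states [22], with the link between Poissonization and additional observations (see [17]), and with Hepp's method for propagating coherent states [11]. The main additional ingredients are a channel that separates large from small eigenvalues, a Poissonization inequality without logarithmic loss, and a cubic Hamiltonian that flattens the set of purifications uniformly in the spectral gaps.

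### 1.1 Outline of results

Section 2 introduces the local parameters and the limiting states. Section 3 states the upper bound (Theorem 3.2), the lower bound (Theorem 3.3) and their form in the setting of [15] (Corollary 3.4). Section 4 lists what remains open. Appendix A contains the representation theory. The theorems are proved in Appendix B, and the technical lemmas in Appendix C.

### 1.2 Notation

We write $\|\cdot\|_1$ for the trace norm, and "within $\epsilon$" refers to this norm when applied to states. The Hilbert–Schmidt inner product is $\langle x,y\rangle=\operatorname{Tr}x^*y$, with norm $|x|$. Matrix units are $E_{ij}$. The law $\mathcal N_{\mathbb C}(w,\sigma^2)$ has mean $w$ and independent circular complex normal coordinates of variance $\sigma^2$.

Unless stated otherwise, the positive constants $C,c,\delta_0$ depend only on the number $\mu_*$ introduced in Subsection 2.2. They may change from line to line.

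## 2 Quantum mechanics preliminaries

### 2.1 Comparison of models

Systems may have classical as well as quantum components. For two models $\mathcal A=\{\alpha_\rho\}$ and $\mathcal B=\{\beta_\rho\}$ with the same parameter set, the deficiency and the Le Cam distance are
$$
\operatorname{def}(\mathcal A,\mathcal B)=\inf_T\sup_\rho\|T(\alpha_\rho)-\beta_\rho\|_1,\qquad
\Delta(\mathcal A,\mathcal B)=\operatorname{def}(\mathcal A,\mathcal B)\vee\operatorname{def}(\mathcal B,\mathcal A),
$$
where $T$ ranges over channels. Both satisfy the triangle inequality, and neither increases when the parameter set is restricted. For a loss with values in $[0,L]$, the minimax risks of the two models differ by at most $L\Delta$.

### 2.2 States under local parametrization

Let $\mathcal H$ be separable, and fix a state
$$
\rho_0=\operatorname{diag}(\mu_1,\dots,\mu_r,0,\dots),\qquad \mu_1\ge\dots\ge\mu_r\ge\mu_*>0 .
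$$
Note that $r\le1/\mu_*$. Identify the support of $\rho_0$ with $\mathbb C^r$. Let $\mathcal M$ be the space of Hilbert–Schmidt operators $\mathbb C^r\to\mathcal H$. It splits as $\mathcal E\oplus\mathcal E'$, where $\mathcal E$ consists of the first $r$ rows and $\mathcal E'$ of the remaining ones. Put $d_i=\sqrt{\mu_i}$ and $D=\operatorname{diag}(d_1,\dots,d_r)\in\mathcal E$. Define the real subspaces
$$
\mathcal S_0=\{BD:B=B^*\},\qquad \mathcal V=\{iDK:K=K^*\},\qquad \mathcal S=\mathcal S_0\oplus\mathcal E',
$$
where $B$ and $K$ are $r\times r$ matrices. The Hermitian matrix $\ell(x)=x_{\mathcal E}D+Dx_{\mathcal E}^*$ satisfies
$$
\operatorname{Tr}\big(B\,\ell(x)\big)=2\operatorname{Re}\langle BD,x\rangle,\qquad B=B^*. \tag{1}
$$
Since $\ell$ vanishes on $\mathcal V$, a dimension count shows that $\mathcal V$ is the kernel of $\ell$ in $\mathcal E$, and that $\mathcal M=\mathcal S\oplus\mathcal V$ is orthogonal for $\operatorname{Re}\langle\cdot,\cdot\rangle$. We write $P_{\mathcal S},P_{\mathcal V}$ for the projections, and $\mathcal S^\circ=\{x\in\mathcal S:\operatorname{Re}\langle D,x\rangle=0\}$.

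Our parameter set is the Bures ball
$$
\Sigma_\delta=\big\{\rho\text{ a state on }\mathcal H:\ 2-2\|\sqrt\rho\sqrt{\rho_0}\|_1\le\delta^2\big\}.
$$
It contains the trace-norm ball of radius $\delta^2$. No condition is placed on the rank of $\rho$.

**Lemma 2.1.** *Let $\delta<\sqrt{\mu_r}/2$ and $\rho\in\Sigma_\delta$. Write $\rho=\rho^++\rho^-$, where $\rho^+$ is the spectral part belonging to the $r$ largest eigenvalues. These eigenvalues exceed $\mu_r/4$, and $\operatorname{Tr}\rho^-\le\delta^2$. There is a unique $\theta=\theta(\rho)\in\mathcal S$ with $|\theta|\le2\delta$ and*
$$
\rho^+=(D+\theta)(D+\theta)^* .
$$

### 2.3 Gaussian and Poisson states

Let $\mathcal F(\mathcal M)=\mathcal F(\mathcal E)\otimes\mathcal F(\mathcal E')$ be the symmetric Fock space, with vacuum $\Omega$ and displacements $W(w)=\exp(a^*(w)-a(w))$. We denote the coherent state $W(w)|\Omega\rangle\langle\Omega|W(w)^*$ by $[w]$. Recall that $\|[w]-[w']\|_1\le2|w-w'|$. For vectors $\chi$ with at most two particles,
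$$
\|W(\xi)\chi-\chi\|\le C|\xi|\,\|\chi\|,\qquad \|W(\xi)\Omega-\Omega-a^*(\xi)\Omega\|\le C|\xi|^2 . \tag{2}
$$
Hence a random displacement $\xi$ satisfies, in any dimension,
$$
\|\mathbb E[w+\xi]-[w]\|_1\le C\big(|\mathbb E\xi|+\mathbb E|\xi|^2\big). \tag{3}
$$
The quantum-limited amplifier of gain $G\ge1$ on $\mathcal F(\mathcal E)$ maps $[w]$ to $\mathbb E[\sqrt Gw+\xi]$, with $\xi\sim\mathcal N_{\mathbb C}(0,G-1)$. By (3), its output is within $C(G-1)$ of $[\sqrt Gw]$.

For $i<j\le r$ and $\zeta\in\mathbb C$, define $\phi_{ij}(\zeta)$ as follows.

- If $\mu_i>\mu_j$, it is the one-mode thermal state with Boltzmann ratio $\mu_j/\mu_i$, displaced by $\zeta/\sqrt{\mu_i-\mu_j}$.
- If $\mu_i=\mu_j$, it is the classical law $\mathcal N_{\mathbb C}(\zeta,\mu_i)$.

For $w\in\mathcal M$ put $u_i=\ell(w)_{ii}-\mu_i\operatorname{Tr}\ell(w)$ and $\zeta_{ij}=\ell(w)_{ji}$. The Gaussian shift is
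$$
\Phi(w)=\mathcal N_{r-1}(u,V_\mu)\otimes\bigotimes_{i<j\le r}\phi_{ij}(\zeta_{ij})\otimes[w_{\mathcal E'}], \tag{4}
$$
where $V_\mu=(\mu_i\delta_{ij}-\mu_i\mu_j)_{i,j<r}$. The last factor is the product of the shifted pure states with amplitudes $w_{ji}$, $i\le r<j$.

For a positive trace class operator $A$, the Poisson state of intensity $A$ is
$$
\Pi(A)=\bigoplus_{m\ge0}e^{-\operatorname{Tr}A}\,\frac{A^{\otimes m}}{m!}.
$$
It consists of a Poisson number of copies of $A/\operatorname{Tr}A$. Joining two samples and permuting the particles at random maps $\Pi(A)\otimes\Pi(B)$ to $\Pi(A+B)$.

## 3 Local asymptotic normality in low-rank systems

### 3.1 The known result

Suppose $\dim\mathcal H<\infty$ and $\mu_1>\dots>\mu_r$, and set $\mu_j=0$ for $j>r$. The states considered in [15] are
$$
U\operatorname{diag}\Big(\mu_1+\frac{u_1}{\sqrt n},\dots,\mu_r+\frac{u_r}{\sqrt n},0,\dots,0\Big)U^*,\qquad
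U=\exp\sum_{i\le r,\ i<j}\frac{\zeta_{ij}E_{ji}-\bar\zeta_{ij}E_{ij}}{\sqrt n\,(\mu_i-\mu_j)}, \tag{5}
$$
with $\sum_iu_i=0$. The parameters satisfy $|u_i|\le n^\gamma$ for $i<r$ and $|\mathfrak z_{ij}|\le n^\beta$, where $\mathfrak z_{ij}=\zeta_{ij}/\sqrt{\mu_i-\mu_j}$.

The limiting state is $\Phi(w)$. Here $w$ is the element of $\mathcal S^\circ$ that has coordinates $u_i,\zeta_{ij}$ in (4) and entries $w_{ji}=\mathfrak z_{ij}$ for $j>r$. Let $\Delta_{n,\beta,\gamma}$ be the Le Cam distance between $n$ copies of (5) and this limit.

**Theorem 3.1** ([15, Theorem 3.3]). *If $0<\beta<1/9$ and $0<\gamma<1/4$, then $\Delta_{n,\beta,\gamma}=O(n^{-\kappa})$ for some $\kappa>0$.*

### 3.2 The general result

We return to an arbitrary centre of finite rank, and compare
$$
\mathcal Q_n(\delta)=\{\rho^{\otimes n}:\rho\in\Sigma_\delta\},\qquad
\mathcal R_n(\delta)=\big\{\Phi(\sqrt n\,\theta(\rho))\otimes\Pi(n\rho^-):\rho\in\Sigma_\delta\big\}.
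$$

**Theorem 3.2.** *There is a constant $C$, depending only on $\mu_*$, such that for all $n\ge1$ and $0<\delta<\sqrt{\mu_r}/2$,*
$$
\Delta\big(\mathcal Q_n(\delta),\mathcal R_n(\delta)\big)\le C\big(\delta+n^{-1/2}\big).
$$

**Theorem 3.3.** *Let $r\ge2$. There are $c,\delta_0>0$, depending only on $\mu_*$, such that for $n^{-1/2}\le\delta\le\delta_0$,*
$$
\operatorname{def}\big(\mathcal Q_n(\delta),\mathcal R_n(\delta)\big)\ge c\,\delta .
$$
*This remains true when both models are restricted to states of rank $r$ with the same support as $\rho_0$.*

Thus for $r\ge2$ the distance has exact order $\delta$ when $n^{-1/2}\le\delta\le\delta_0$. It tends to zero along a sequence of radii $\delta_n$ if and only if $\delta_n\to0$. The bounds carry over to the parametrization (5).

**Corollary 3.4.** *In the setting of Subsection 3.1, for all $0<\beta,\gamma<1/2$,*
$$
\Delta_{n,\beta,\gamma}=O\big(n^{-1/2+\beta\vee\gamma}\big).
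$$
*If $r\ge2$, then also $\Delta_{n,\beta,\gamma}\ge c\,n^{-1/2+\gamma}$ for large $n$, so the exponent is exact when $\gamma\ge\beta$. Here the constants may depend on $\rho_0$ and $\dim\mathcal H$.*

*Comparison with other LAN results*

1. **Known rank.** If $\rho$ has rank $r$, then $\rho^-=0$ and the limit is purely Gaussian. In finite dimension with distinct eigenvalues, it is the limit found in [13, 15].
2. **Infinite dimension.** With distinct eigenvalues, (4) consists of a normal law, $r(r-1)/2$ shifted thermal states and infinitely many shifted pure states. This is the limit conjectured in [15, Section 7]. For $r=1$ it is the quantum white noise of [1].
3. **Repeated eigenvalues.** Each pair $\mu_i=\mu_j$ contributes two classical coordinates. These directions change the spectrum, so they are not tangent to the unitary models of [24]. At a maximally mixed centre the limit is entirely classical.
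4. **Diagonal states.** Here $\theta_{ii}=\sqrt{\rho_{ii}}-\sqrt{\mu_i}$. This is the variance-stabilizing parametrization of the multinomial model; compare [2].
5. **Unknown rank.** The Poisson factor cannot be omitted. If $e$ is a unit vector in $\ker\rho_0$, the states $\rho_0$ and $(1-t/n)\rho_0+(t/n)|e\rangle\langle e|$ have the same Gaussian factor. Yet for fixed $t>0$, the distance between their $n$-th tensor powers stays bounded away from zero.

## 4 Discussion

The proof gives one explanation for all the factors in (4). After Poissonization, the sample is a coherent state known only up to a unitary on the purifying system. Near the centre, this unitary acts approximately as a translation along $\mathcal V$. The fields insensitive to those translations form the classical, thermal and pure parts of the limit.

Some questions remain. We have not tracked the dependence of $C$ on $\mu_*$, and centres of infinite rank are not covered. Our lower bounds concern mixed centres and the two parametrizations above. They do not exclude a better approximation by a different Gaussian family or parametrization.

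## Appendix A. Representation theoretic tools

We use the Schur–Weyl decomposition $\mathcal H^{\otimes m}=\bigoplus_{|\lambda|=m}\mathcal H_\lambda\otimes\mathcal K_\lambda$, where $\mathcal K_\lambda$ is the irreducible $S_m$-module with Young diagram $\lambda$ and character $\chi_\lambda$ [6]. It holds in any dimension. If $H_\lambda$ is the product of the hook lengths, then $\dim\mathcal K_\lambda=m!/H_\lambda$, and the projection onto the summand $\lambda$ is
$$
P_\lambda=H_\lambda^{-1}\sum_{\pi\in S_m}\chi_\lambda(\pi)\,\pi .
$$
We also use [19, Theorem 1.1]. If $\alpha$ is the diagram measured on $m$ copies of a state on $\mathbb C^r$ with decreasingly ordered spectrum $(p_i)$, then
$$
\mathbb E\sum_i(\alpha_i-mp_i)^2\le rm. \tag{6}
$$

For $U\in U(r)$, let $\Lambda(U)$ be the unitary on $\mathcal F(\mathcal M)$ induced by $w\mapsto wU$. Let $\mathsf T$ be the Haar average of conjugation by $\Lambda(U)$, so that $\mathsf T[w]=\int[wU]\,dU$. The first lemma is a Poisson version of the random purification of [21].

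**Lemma A.1.** *There are channels, independent of $w\in\mathcal M$, that map $\Pi(ww^*)$ to $\mathsf T[w]$ and back.*

*Proof.* Identify $\mathcal M$ with $\mathcal H\otimes\mathbb C^r$. The symmetric subspace of $\mathcal M^{\otimes m}$ is $\bigoplus_\lambda\mathcal H_\lambda\otimes(\mathbb C^r)_\lambda$, each summand being tensored with the maximally entangled invariant vector of $\mathcal K_\lambda\otimes\mathcal K_\lambda$. The $U(r)$-modules $(\mathbb C^r)_\lambda$ are irreducible and pairwise inequivalent. Hence
$$
\mathsf T[w]=\bigoplus_\lambda X_\lambda\otimes\frac{\mathbf 1}{\dim(\mathbb C^r)_\lambda}
$$
for some positive operators $X_\lambda$ on $\mathcal H_\lambda$. Tracing out the factors $\mathbb C^r$ gives $\Pi(ww^*)=\bigoplus_\lambda X_\lambda\otimes\mathbf 1/\dim\mathcal K_\lambda$. Each state is obtained from the other by measuring $\lambda$ and replacing the maximally mixed factor. ∎

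**Lemma A.2.** *For $s\ge1$ and $\delta<\sqrt{\mu_r}/2$,*
$$
\Delta\big(\{\Pi(s\rho)\}_{\rho\in\Sigma_\delta},\ \{\Pi(s\rho^+)\otimes\Pi(s\rho^-)\}_{\rho\in\Sigma_\delta}\big)\le C(\delta+s^{-1}).
$$

*Proof.* Joining the samples maps the second model exactly to the first. We construct an approximate inverse.

Given $\lambda$, let $\alpha$ be its first $r$ rows and $\nu$ the remaining rows, and put $m=|\alpha|$, $k=|\nu|$. The skew diagram $\lambda/\alpha$ is a translate of $\nu$. So $\mathcal K_\lambda$ contains exactly one copy of the $S_m\times S_k$-module $\mathcal K_\alpha\otimes\mathcal K_\nu$. Our channel measures $\lambda$, replaces the state of $\mathcal K_\lambda$ by the maximally mixed state on this copy, and cuts the sample after the first $m$ particles.

The state $\Pi(s\rho^+)\otimes\Pi(s\rho^-)$ is a mixture of normalized blocks $X$ indexed by pairs of diagrams $(\alpha,\nu)$, where $\alpha$ has at most $r$ rows. Suppose $\alpha_r\ge\nu_1$, and let $\lambda$ be $\alpha$ placed above $\nu$. The operator $P_\lambda XP_\lambda$ is invariant under $S_m\times S_k$ and supported on $\mathcal H_\lambda\otimes(\mathcal K_\alpha\otimes\mathcal K_\nu)$. It is therefore reproduced exactly by a random permutation followed by our channel. With $p=\operatorname{Tr}P_\lambda X$, the gentle measurement inequality $\|X-P_\lambda XP_\lambda\|_1\le2\sqrt{1-p}$ shows that $X$ is recovered within $3\sqrt{1-p}$.

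The supports of $\rho^+$ and $\rho^-$ are orthogonal, so $\operatorname{Tr}(\pi X)=0$ unless $\pi\in S_m\times S_k$. Orthogonality of characters then gives $p=H_\alpha H_\nu/H_\lambda$. In passing to $\lambda$, the hook $h_{ij}$ of a box of $\alpha$ grows by the length $\nu'_j$ of column $j$ of $\nu$. The hooks of $\nu$ do not change. Hence
$$
p=\prod_{i\le r,\ j\le\nu_1}\frac{h_{ij}}{h_{ij}+\nu'_j}\ge1-\frac{r|\nu|}{\alpha_r-\nu_1+1}.
$$

Now $|\nu|$ is Poisson with mean at most $s\delta^2$. By Lemma 2.1, (6) and Chebyshev's inequality, $\alpha_r\ge s\mu_*/8$ with probability at least $1-C/s$. By Markov's inequality, $|\nu|\le s\mu_*/16$ with probability at least $1-C\delta^2$. On these two events $1-p\le C|\nu|/s$. The total error is at most $C\,\mathbb E\sqrt{|\nu|/s}+C(s^{-1}+\delta^2)\le C(\delta+s^{-1})$. ∎

## Appendix B. Proof of the main theorems

### B.1 Proof of Theorem 3.2

The distance is at most $2$ and is nondecreasing in $\delta$. We may therefore assume
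$$
n^{-1/2}\le\delta\le\delta_0,
$$
with $\delta_0$ as small as we wish, and prove the bound $C\delta$. The lemmas stated in this appendix are proved in Appendix C.

**Reduction to coherent states.** Let $\mathcal P_s=\{\Pi(s\rho):\rho\in\Sigma_\delta\}$.

**Lemma B.1.** *For any family of states and $n\ge2$,*
$$
\Delta(\mathcal Q_n,\mathcal P_n)\le7\operatorname{def}(\mathcal P_{n-\sqrt n},\mathcal P_{n+\sqrt n}).
$$

By Lemmas A.1 and A.2, for $n/2\le s\le2n$ the model $\mathcal P_s$ is within Le Cam distance $C\delta$ of
$$
\mathcal C_s=\big\{\mathsf T[\sqrt s\,(D+\theta)]\otimes\Pi(s\rho^-)\big\}.
$$
Take $s=n-\sqrt n$ and $s'=n+\sqrt n$, so that $\sqrt{s'}-\sqrt s\le2$. In $\mathcal C_s$, amplify the modes in $\mathcal E$ with gain $s'/s$ and leave everything else unchanged. The result differs from $\mathcal C_{s'}$ in three ways.

- The amplifier noise costs $Cn^{-1/2}$.
- The amplitudes in $\mathcal E'$ cost at most $2(\sqrt{s'}-\sqrt s)|\theta|\le8\delta$.
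- The two Poisson sample sizes cost at most $2(\sqrt{s'}-\sqrt s)\sqrt{\operatorname{Tr}\rho^-}\le4\delta$, by the Hellinger bound.

Lemma B.1 now gives
$$
\Delta(\mathcal Q_n(\delta),\mathcal C_n)\le C\delta. \tag{7}
$$

Put $\tilde\Phi(w)=\mathcal N(\operatorname{Tr}\ell(w),1)\otimes\Phi(w)$. The main step is to prove that, over $\theta\in\mathcal S$ with $|\theta|\le2\delta$,
$$
\Delta\big(\{\mathsf T[\sqrt n(D+\theta)]\},\ \{\tilde\Phi(\sqrt n\theta)\}\big)\le C\delta. \tag{8}
$$
We use three Gaussian channels.

**Lemma B.2.** *For $0<\eta\le1/2$ there are channels $\mathsf R,\mathsf L_\eta,\mathsf H_\eta$ with the following properties.*

1. *$\mathsf R[w]=\tilde\Phi(w)$, and $\mathsf R(W(v)XW(v)^*)=\mathsf R(X)$ for $v\in\mathcal V$ and all trace class $X$.*
2. *For $w\in\mathcal S$, the state $\mathsf L_\eta\tilde\Phi(w)$ is within $C\eta$ of $\mathbb E[w+v]$. Here $v$ is a centred Gaussian vector in $\mathcal V$ with $\mathbb E|v|^2\le C/\eta$, whose law does not depend on $w$.*
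3. *$\mathsf H_\eta[w]$ is within $C\eta$ of $\mathcal N_{\mathbb C}(w_{\mathcal E},1/\eta)\otimes[w]$.*

**Flattening the purifications.** The channel $\mathsf T$ forgets the position on the curved orbit $\{DU\}$, while $\mathsf R$ forgets the position on its tangent space $\mathcal V$. The next lemma removes the curvature by a Hamiltonian flow.

**Lemma B.3.** *There is a real cubic form $h$ on $\mathcal E$, with coefficients bounded by $C$, whose vector field $X_h=-i\,\partial h/\partial\bar x$ vanishes on $\mathcal S_0$ and satisfies*
$$
X_h(iDK)-\tfrac12DK^2\in\mathcal V\qquad\text{for all }K=K^*.
$$

Let $\varphi$ be the time-one flow of $X_h$, acting as the identity on $\mathcal E'$. For $\sigma\in\mathcal S$ and $K=K^*$, put
$$
\Gamma(\sigma+iDK)=(D+\sigma)e^{iK}-D,\qquad \Xi=\varphi\circ\Gamma .
$$
The maps $\varphi,\Gamma,\Xi$ fix the points of $\mathcal S$ near $0$, and their derivative at $0$ is the identity. By the inverse function theorem, they and their inverses are defined on a ball of radius $c$ in $\mathcal M$, with derivatives up to order four bounded by $C$. For $v=iDK$,
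$$
\Xi^{\pm1}(v)=v\pm\big(X_h(v)-\tfrac12DK^2\big)+O(|v|^3).
$$
Lemma B.3 therefore gives
$$
|P_{\mathcal S}\,\Xi^{\pm1}(v)|\le C|v|^3,\qquad v\in\mathcal V,\ |v|\le c. \tag{9}
$$

The flow can be implemented on coherent states, up to a linear correction.

**Lemma B.4.** *There are channels $\mathsf C_\pm$ and two-particle vectors $\chi_x$, real-linear in $x\in\mathcal M$ with $\|\chi_x\|\le C|x|$, with the following property. Put*
$$
[w;x]=W(w)\big(|\Omega\rangle\langle\Omega|+|\chi_x\rangle\langle\Omega|+|\Omega\rangle\langle\chi_x|\big)W(w)^* .
$$
*Then for $|x|\le c$,*
$$
\big\|\mathsf C_\pm[\sqrt nx]-[\sqrt n\,\varphi^{\pm1}(x);\pm x]\big\|_1\le C\big(n^{-1/2}+|x|^2\big).
$$

**An averaging estimate.** By (2), the difference $[w+\xi;x]-[w]$ is a bounded real-linear function of $(\xi,x)$, plus an error of trace norm at most $C(|\xi|^2+|x|^2)$. So for random $\xi$ and $x$,
$$
\|\mathbb E[w+\xi;x]-[w]\|_1\le C\big(|\mathbb E\xi|+|\mathbb Ex|+\mathbb E|\xi|^2+\mathbb E|x|^2\big). \tag{10}
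$$

Set $\epsilon^2=1/(n\delta)$, so that $\epsilon^2\le\delta$. Both channels below produce a centred Gaussian vector $g\in\mathcal E$ with $\mathbb E|g|^2\le C\epsilon^2$. In the analysis we replace $g$ by $0$ when $|g|>c$. This keeps its law symmetric and changes the output by at most $C\epsilon^2\le C\delta$.

Let $x(\theta,g)$ and $f(\theta,g)$ have derivatives up to order four bounded by $C$, and suppose that
$$
x(\theta,0)=\theta,\qquad f(\theta,0)=0,\qquad |f(0,g)|\le C|g|^3. \tag{11}
$$
Taylor's formula gives
$$
|f(\theta,g)|\le C(|\theta||g|+|g|^3),\qquad |f(\theta,g)+f(\theta,-g)|\le C(|\theta||g|^2+|g|^4).
$$
Consequently
$$
n\,\mathbb E|f|^2\le Cn\delta^2\epsilon^2=C\delta,\qquad \sqrt n\,|\mathbb Ef|\le C\sqrt n\,\delta\epsilon^2\le C\delta,\qquad |\mathbb Ex|+\mathbb E|x|^2\le C\delta .
$$
Inserting these bounds in (10), we obtain for every $w$
$$
\big\|\mathbb E[w+\sqrt nf;\pm x]-[w]\big\|_1\le C\delta. \tag{12}
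$$
The expected error in Lemma B.4 is also at most $C\delta$.

**Construction of the forward channel.** It suffices to treat the input $[\sqrt n(D+\theta)U]$, uniformly in $U\in U(r)$.

Apply $\mathsf H_\delta$. Up to an error $C\delta$, the state is unchanged and we observe $\sqrt nZ$, where
$$
Z=(D+\theta_{\mathcal E}+g)U,\qquad g\sim\mathcal N_{\mathbb C}(0,\epsilon^2).
$$
Let $\hat U$ be the unitary polar factor of $DZ$. Apply $\Lambda(\hat U^*)$, displace by $-\sqrt nD$, and then apply $\mathsf C_+$ and $\mathsf R$.

To analyse this channel, write $\Gamma^{-1}(\theta+g)=\sigma+v$, with $\sigma\in\mathcal S$ and $v=iDK$. Then $DZ=D(D+\sigma_{\mathcal E})e^{iK}U$. The matrix $D(D+\sigma_{\mathcal E})$ is Hermitian and close to $D^2$, hence positive. So $\hat U=e^{iK}U$, and the state entering $\mathsf C_+$ is $[\sqrt nx]$ with
$$
x=(D+\theta)e^{-iK}-D=\Gamma(\theta-v).
$$
Put $f(\theta,g)=P_{\mathcal S}\,\Xi(\theta-v)-\theta$. Since $v=0$ when $g=0$, and $|v|\le C|g|$, the bound (9) shows that (11) holds.

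The point $\varphi(x)$ differs from $\theta+f$ by an element of $\mathcal V$, which $\mathsf R$ ignores. By Lemma B.4, the output is within $C\delta$ of $\mathsf R\big(\mathbb E[\sqrt n(\theta+f);x]\big)$. By (12), this is within $C\delta$ of $\mathsf R[\sqrt n\theta]=\tilde\Phi(\sqrt n\theta)$.

**Construction of the reverse channel.** Apply $\mathsf L_\delta$ to $\tilde\Phi(\sqrt n\theta)$. Up to an error $C\delta$, this gives $\mathbb E[\sqrt nx]$ with $x=\theta+g$, where $g\in\mathcal V$ is centred Gaussian and $\mathbb E|g|^2\le C\epsilon^2$. Apply $\mathsf C_-$, displace by $\sqrt nD$, and apply $\mathsf T$.

Write $\Xi^{-1}(x)=\theta+f+iDK$ with $f\in\mathcal S$. Again (9) implies (11). Since $\varphi^{-1}=\Gamma\circ\Xi^{-1}$,
$$
D+\varphi^{-1}(x)=(D+\theta+f)e^{iK},\qquad |K|\le C|x|.
$$
The channel $\mathsf T$ is unaffected if its input is conjugated by $\Lambda(e^{-iK})$. This conjugation removes the factor $e^{iK}$ from the displacement. It changes the two-particle vector $\chi_x$ by at most $C|K||x|\le C|x|^2$.

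The output is therefore within $C\delta$ of $\mathsf T\big(\mathbb E[\sqrt n(D+\theta+f);-x]\big)$. By (12), this is within $C\delta$ of $\mathsf T[\sqrt n(D+\theta)]$. This proves (8).

**Removing the extra coordinate.** The constraint $\operatorname{Tr}\rho=1$ makes the first factor of $\tilde\Phi$ redundant.

**Lemma B.5.** *The models $\{\tilde\Phi(\sqrt n\theta)\otimes\Pi(n\rho^-):\rho\in\Sigma_\delta\}$ and $\mathcal R_n(\delta)$ are within Le Cam distance $C\delta$.*

The channels in (8) leave the Poisson factor untouched. Combining (7), (8) and Lemma B.5 proves the theorem. ∎

### B.2 Proof of Theorem 3.3

We use an integrated form of the right logarithmic derivative bound (see [12]). Put $a=d_1$ and $b=d_2$. For a small angle $\vartheta$, let
$$
a'=a\cos\vartheta+b\sin\vartheta,\qquad b'=b\cos\vartheta-a\sin\vartheta .
$$
For $|z|\le1/4$ put $y=z/\sqrt n$, and define
$$
M_z=\operatorname{diag}(a',b',d_3,\dots,d_r)+yE_{21},\qquad \rho_z=\frac{M_zM_z^*}{1+|y|^2}.
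$$

**A constraint on all measurements.** Let $1\le\lambda\le2$. Suppose a measurement on $\rho_z^{\otimes n}$ has an outcome law $P_z$ on $\mathbb C$ that is within $\varepsilon$ of $\mathcal N_{\mathbb C}(\lambda z,1)$, for $z=0$ and for $|z|=1/4$. We claim that
$$
\varepsilon\ge c(\lambda-1). \tag{13}
$$

Consider the function
$$
G(z)=\Big(1+\frac{|z|^2}{n}\Big)^n\int_{|\omega|\le1}e^{-2\lambda\operatorname{Re}(\bar\omega z)}\,P_z(d\omega).
$$
Regard $M_z$ as a vector of $\mathcal H\otimes\mathbb C^r$, so that it is an unnormalized purification of $\rho_z$. Take a Naimark dilation of the measurement, with isometry $J$ and normal outcome operator $\hat\omega$. Then
$$
G(z)=\big\|\mathbf 1_{\{|\hat\omega|\le1\}}\,e^{-\lambda z\hat\omega^*}JM_z^{\otimes n}\big\|^2 .
$$
The vector on the right is holomorphic in $z$, so $G$ is subharmonic.

If $P_z$ is replaced by $\mathcal N_{\mathbb C}(\lambda z,1)$, the integral defining $G$ equals $pe^{-\lambda^2|z|^2}$, with $p=1-e^{-1}$. The mean value inequality on the circle $|z|=1/4$ therefore gives
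$$
p-\varepsilon\le e^{1/16}\big(pe^{-\lambda^2/16}+e\,\varepsilon\big).
$$
This implies (13).

**The Gaussian model violates the constraint.** Take $\vartheta=\delta/4$. Then $M_z/|M_z|$ is within Hilbert–Schmidt distance $\delta/2$ of $D$, so $\rho_z\in\Sigma_\delta$. Also $\rho_z$ has the same support as $\rho_0$.

Let $\kappa=-by/(aa'+bb')$. Let $U$ act on the first two coordinates as
$$
(1+|\kappa|^2)^{-1/2}\begin{pmatrix}1&-\bar\kappa\\ \kappa&1\end{pmatrix},
$$
and as the identity on the others. Multiplying out shows that $DM_zU$ is Hermitian and positive. Hence $D+\theta(\rho_z)=M_zU/|M_z|$. Using $aa'+bb'=(a^2+b^2)\cos\vartheta$, we find
$$
\zeta_{12}=\sqrt n\,\ell(\theta(\rho_z))_{21}=a\lambda z,\qquad
\lambda=\frac{1+(b/a)\tan\vartheta}{\sqrt{(1+|\kappa|^2)(1+|y|^2)}} .
$$
The number $\lambda$ is constant on $|z|=1/4$. Since $|\kappa|^2+|y|^2\le C/n\le C\delta^2$, it lies in $[1+c\delta,2]$ when $\delta_0$ is small.

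Heterodyne measurement of $\phi_{12}(\zeta_{12})$, suitably scaled, has law $\mathcal N_{\mathbb C}(\zeta_{12}/a,1)$. When $\mu_1=\mu_2$, the same law is obtained by rescaling the classical observation. Compose this measurement with any channel from $\mathcal Q_n(\delta)$ to $\mathcal R_n(\delta)$. By (13), the error of the channel is at least $c\delta$. ∎

### B.3 Proof of Corollary 3.4

In finite dimension, a smooth change of parameter costs no more than the approximation itself.

**Lemma B.6.** *Let $\dim\mathcal H<\infty$, and let $F:\mathcal S^\circ\to\mathcal S^\circ$ be smooth near $0$, with $F(x)=x+O(|x|^2)$. For $n^{-1/2}\le\delta\le\delta_0$,*
$$
\Delta\big(\{\Phi(\sqrt nx)\}_{|x|\le\delta},\ \{\Phi(\sqrt nF(x))\}_{|x|\le\delta}\big)\le C\delta,
$$
*where $C$ and $\delta_0$ may depend on $F$, $\rho_0$ and $\dim\mathcal H$.*

Write the state (5) as $\rho(x)$, where $x=w/\sqrt n\in\mathcal S^\circ$ and $w$ is as in Subsection 3.1. It has rank $r$ and lies in $\Sigma_{C|x|}$. Let $F(x)$ be the projection of $\theta(\rho(x))$ onto $\mathcal S^\circ$. This map is smooth near $0$. The projection does not change $\Phi$, because $\ell(D)=2\rho_0$.

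Expanding (5) gives $\rho(x)-\rho_0=xD^*+Dx^*+O(|x|^2)$. Lemma 2.1 gives the same expansion with $\theta$ in place of $x$. The map $x\mapsto xD^*+Dx^*$ is injective on $\mathcal S$, so $F(x)=x+O(|x|^2)$. Theorem 3.2 and Lemma B.6, with $\delta$ of order $n^{-1/2+\beta\vee\gamma}$, prove the upper bound.

For the lower bound, use the states $\rho_z$ of Subsection B.2 with $\vartheta=-c_1n^{-1/2+\gamma}$. For small $c_1$ and large $n$, they belong to the model (5). Diagonalizing their upper $2\times2$ block gives $\zeta_{12}=a\lambda z$, where $\lambda$ is constant on $|z|=1/4$ and
$$
\lambda=\frac{a'(a^2-b^2)}{a(a'^2-b'^2)}+O(n^{-1}).
$$
The fraction equals $1$ at $\vartheta=0$. Its derivative there is $b/a-4ab/(a^2-b^2)$, which is negative. Thus $1+c|\vartheta|\le\lambda\le2$ for large $n$, and (13) applies as before. ∎

## Appendix C. Proof of technical lemmas

**Proof of Lemma 2.1.** By Uhlmann's theorem, there is an operator $N$ on $\mathcal H$ with $NN^*=\rho$ and $|N-\sqrt{\rho_0}|\le\delta$. Weyl's inequality shows that the $r$-th singular value of $N$ is at least $\sqrt{\mu_r}-\delta>\sqrt{\mu_r}/2$.

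Let $N_+$ be the best rank $r$ approximation of $N$, so that $N_+N_+^*=\rho^+$. Then $\operatorname{Tr}\rho^-=|N-N_+|^2\le\delta^2$, and $|N_+-\sqrt{\rho_0}|\le2\delta$.

Choose $M\in\mathcal M$ with $MM^*=\rho^+$. After multiplying on the right by a unitary, we may assume $DM_{\mathcal E}\ge0$. Then $\theta=M-D$ lies in $\mathcal S$, and
$$
\langle D,M\rangle=\|\sqrt{\rho_0}\sqrt{\rho^+}\|_1\ge\operatorname{Re}\langle\sqrt{\rho_0},N_+\rangle .
$$
Hence $|\theta|\le2\delta$.

Finally, let $\theta\in\mathcal S$ and $|\theta|<\sqrt{\mu_r}$. The Hermitian matrix $D(D+t\theta_{\mathcal E})$ is invertible for $0\le t\le1$, and so is positive definite. Uniqueness of $\theta$ follows from uniqueness of the polar decomposition. ∎

**Proof of Lemma B.1.** Let $q=e^{-1/6}$. Let $\mathcal Q'$ be the model that equals $\mathcal Q_n$ with probability $1-q$ and $\mathcal P_n$ with probability $q$, the choice being observed.

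For $j\ge n$, the likelihood ratio of $\mathrm{Poi}(n-\sqrt n)$ to $\mathrm{Poi}(n)$ is at most $e^{\sqrt n}(1-n^{-1/2})^n\le q$. For $j\le n$, the ratio of $\mathrm{Poi}(n+\sqrt n)$ to $\mathrm{Poi}(n)$ is at most $e^{-\sqrt n}(1+n^{-1/2})^n\le q$.

These bounds, together with the stochastic monotonicity of Poisson laws, show that the sample size of $\mathcal Q'$ lies stochastically between $\mathrm{Poi}(n-\sqrt n)$ and $\mathrm{Poi}(n+\sqrt n)$. By discarding copies,
$$
\operatorname{def}(\mathcal P_{n+\sqrt n},\mathcal Q')=\operatorname{def}(\mathcal Q',\mathcal P_{n-\sqrt n})=0 .
$$
In the same way, $\operatorname{def}(\mathcal P_{s'},\mathcal P_s)=0$ for $s'\ge s$. With $\varepsilon=\operatorname{def}(\mathcal P_{n-\sqrt n},\mathcal P_{n+\sqrt n})$, the triangle inequality gives
$$
\operatorname{def}(\mathcal Q_n,\mathcal P_n)\le\operatorname{def}(\mathcal Q_n,\mathcal Q')+\varepsilon\le q\operatorname{def}(\mathcal Q_n,\mathcal P_n)+\varepsilon,
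$$
$$
\operatorname{def}(\mathcal P_n,\mathcal Q_n)\le\varepsilon+\operatorname{def}(\mathcal Q',\mathcal Q_n)\le\varepsilon+q\operatorname{def}(\mathcal P_n,\mathcal Q_n).
$$
Since $1/(1-q)<7$, the lemma follows. ∎

**Proof of Lemma B.2.** All three channels leave $\mathcal F(\mathcal E')$ untouched.

*Part 1.* The fields $X(f)=a(f)+a^*(f)$ satisfy $[X(f),X(f')]=2i\operatorname{Im}\langle f,f'\rangle$. In the state $[w]$, the field $X(f)$ has mean $2\operatorname{Re}\langle f,w\rangle$ and variance $|f|^2$. Let $\mathsf R$ be restriction to the algebra generated by the fields with $f\in\mathcal S_0$. These commute with $W(v)$ for $v\in\mathcal V$, which gives the invariance.

The same algebra is generated by
$$
y_i=d_i(a_{ii}+a_{ii}^*),\qquad c_{ij}=d_ia_{ji}+d_ja_{ij}^*\quad(i<j\le r),
$$
where $a_{ji}=a(E_{ji})$. These operators act on disjoint sets of modes. The $y_i$ have laws $\mathcal N(\ell(w)_{ii},\mu_i)$. Passing to $\sum_jy_j$ and $y_i-\mu_i\sum_jy_j$ yields $\mathcal N(\operatorname{Tr}\ell(w),1)\otimes\mathcal N_{r-1}(u,V_\mu)$.

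The operator $c_{ij}$ has mean $\zeta_{ij}$ and satisfies $[c_{ij},c_{ij}^*]=\mu_i-\mu_j$. In the vacuum, $\langle c_{ij}^*c_{ij}\rangle=\mu_j$ and $\langle c_{ij}^2\rangle=0$. Its state is therefore $\phi_{ij}(\zeta_{ij})$, whether or not $\mu_i=\mu_j$.

*Part 2.* We construct a quasi-free channel, as in [3]. Add three copies of $\mathcal F(\mathcal E)$ in the vacuum, with fields $X_1,X_2,X_3$. For $f=f_0+f_1\in\mathcal S_0\oplus\mathcal V$, put
$$
Y(f)=X(f_0)+X_1\big(\sqrt\eta\,f_0+f_1/\sqrt\eta\big)+\sqrt\eta\,X_2(\bar f_0)+\sqrt{1/\eta-1}\,X_3(\bar f_1),
$$
where the bar denotes entrywise conjugation. Conjugation reverses the sign of $\operatorname{Im}\langle\cdot,\cdot\rangle$. Hence $[Y(f),Y(f')]=2i\operatorname{Im}\langle f,f'\rangle$.

By the Stone–von Neumann theorem, the fields $Y$ define a subsystem isomorphic to $\mathcal F(\mathcal E)$. Let $\mathsf L_\eta$ output this subsystem. For $w\in\mathcal S$, the output is Gaussian, and $Y(f)$ has mean $2\operatorname{Re}\langle f,w\rangle$ and variance
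$$
|f|^2+2\eta|f_0|^2+2(1/\eta-1)|f_1|^2 .
$$
The output thus equals $\mathbb E[w+\xi+v]$, for independent centred Gaussian vectors $\xi\in\mathcal S_0$ and $v\in\mathcal V$ with $\mathbb E|\xi|^2\le C\eta$ and $\mathbb E|v|^2\le C/\eta$. Remove $\xi$ by (3).

*Part 3.* On $\mathcal F(\mathcal E)$, a beam splitter maps $[w]$ to $[\sqrt\eta\,w]\otimes[\sqrt{1-\eta}\,w]$. Heterodyne the first factor and divide the outcome by $\sqrt\eta$. Amplify the second factor with gain $1/(1-\eta)$. ∎

**Proof of Lemma B.3.** Let $m_{jkl}$ be the median of $\mu_j,\mu_k,\mu_l$. Set
$$
b_{jkl}=d_jd_k\,\frac{\mu_j+\mu_k-2m_{jkl}}{\mu_j-\mu_k},
$$
with $b_{jkl}=0$ if $\mu_j=\mu_k$. The median lies between $\mu_j$ and $\mu_k$. Therefore $|b_{jkl}|\le1$, and in all cases
$$
2d_jd_km_{jkl}+(\mu_j-\mu_k)b_{jkl}=d_jd_k(\mu_j+\mu_k). \tag{14}
$$

For $x=BD+iDK$ with $B,K$ Hermitian, define
$$
h(x)=\sum_{j,k,l\le r}\Big(\tfrac13m_{jkl}K_{jk}+i\,b_{jkl}B_{jk}\Big)K_{kl}K_{lj}.
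$$
This form is real, because $m$ is symmetric and $b$ is antisymmetric in $j,k$. Its coefficients are bounded, because $|B|+|K|\le C|x|$. It is at least quadratic in $K$, so $X_h$ vanishes on $\mathcal S_0$.

Let $A$ be Hermitian and $v=iDK$. By (1), $\operatorname{Tr}\big(A\,\ell(X_h(v))\big)$ is the derivative of $h$ at $v$ in the direction $iAD$. This direction decomposes as $B'D+iDK'$, with Hermitian matrices
$$
B'_{jk}=i\,\frac{\mu_k-\mu_j}{\mu_j+\mu_k}A_{jk},\qquad K'_{jk}=\frac{2d_jd_k}{\mu_j+\mu_k}A_{jk}.
$$
Using (14), the derivative equals
$$
\sum_{j,k,l}\big(m_{jkl}K'_{jk}+ib_{jkl}B'_{jk}\big)K_{kl}K_{lj}=\sum_{j,k,l}d_jd_kA_{jk}K_{kl}K_{lj}=\operatorname{Tr}(ADK^2D).
$$
So $\ell(X_h(v))=DK^2D=\ell(\tfrac12DK^2)$. The claim follows because $\mathcal V$ is the kernel of $\ell$ in $\mathcal E$. ∎

**Proof of Lemma B.4.** We work on $\mathcal F(\mathcal E)$ and follow Hepp [11]. Let $\hat h$ be the normally ordered quantization of $h$, a symmetric operator on the Schwartz space. The operator $\hat h\oplus(-\hat h)$ has equal deficiency indices, so it has a self-adjoint extension $\tilde h$ on $\mathcal F(\mathcal E)\otimes\mathbb C^2$. The channel $\mathsf C_+$ embeds the input in the first summand, applies $e^{-i\tilde h/\sqrt n}$, and traces out $\mathbb C^2$.

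Expanding the cubic form gives
$$
W(w)^*\hat hW(w)=h(w)+X\big(\partial h/\partial\bar w\big)+\hat q_w+\hat h,
$$
where $\hat q_w$ is a normally ordered quadratic operator, real-linear in $w$. Put $\chi_x=-i\hat q_x\Omega$. Let $x_t$ be the flow of $X_h$ started at $x$, and define
$$
\psi_t=e^{i\alpha_t}W(\sqrt nx_t)(\Omega+t\chi_x).
$$
In $(i\partial_t-n^{-1/2}\hat h)\psi_t$, the terms linear in the fields cancel, because $i\dot x_t=(\partial h/\partial\bar x)(x_t)$. The scalar terms cancel for a suitable real $\alpha_t$ with $\alpha_0=0$. What remains is $e^{i\alpha_t}W(\sqrt nx_t)$ applied to
$$
(\hat q_x-\hat q_{x_t})\Omega-t\,\hat q_{x_t}\chi_x-n^{-1/2}\hat h(\Omega+t\chi_x).
$$
For $0\le t\le1$ we have $|x_t-x|\le C|x|^2$. So this vector has norm at most $C(|x|^2+n^{-1/2})$.

The vectors $\psi_t$ lie in the domain of $\hat h$. Duhamel's formula therefore gives
$$
\|e^{-i\tilde h/\sqrt n}\psi_0-\psi_1\|\le C(|x|^2+n^{-1/2}).
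$$
Finally, $|\psi_1\rangle\langle\psi_1|$ is within $C|x|^2$ of $[\sqrt n\varphi(x);x]$. For $\mathsf C_-$, replace $h$ by $-h$. ∎

**Proof of Lemma B.5.** One direction discards a coordinate. For the other, write $\theta=\varrho D+\theta^\circ$ with $\theta^\circ\in\mathcal S^\circ$. Put $y=|\theta^\circ|^2+\operatorname{Tr}\rho^-\le5\delta^2$. Since $\operatorname{Tr}\rho=1$, we have $\varrho=\sqrt{1-y}-1$. The missing coordinate has law $\mathcal N(m,1)$, where $m=\operatorname{Tr}\ell(\sqrt n\theta)=2\sqrt n\varrho$.

In terms of the coordinates $u_i,\zeta_{ij}$ of $\sqrt n\theta$,
$$
ny=\sum_{i\le r}\frac{u_i^2}{4\mu_i}+\sum_{i<j\le r}\frac{|\zeta_{ij}|^2}{\mu_i+\mu_j}+n|\theta_{\mathcal E'}|^2+n\operatorname{Tr}\rho^- .
$$
Define an observable $Q\ge0$ on the system of $\mathcal R_n(\delta)$ by the following substitutions on the right-hand side.

- Replace $u_i$ by the classical observations, the last being minus the sum of the others.
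- Replace $|\zeta_{ij}|^2$ by $c_{ij}^*c_{ij}$.
- Replace the last two terms by the particle numbers in $\mathcal F(\mathcal E')$ and in the Poisson factor.

The particle numbers are Poisson variables with the indicated means. Each of the other terms is a bounded multiple of some $(z+c_0)^*(z+c_0)$, where $|z|^2\le Cny$ and $c_0$ is centred Gaussian with bounded moments. Hence $\mathbb E(Q-ny)^2\le C(1+ny)$.

The observable $\hat m=2\sqrt n\big(\sqrt{1-(Q/n)\wedge\frac12}-1\big)$ therefore satisfies
$$
\mathbb E(\hat m-m)^2\le C(n^{-1}+y)\le C\delta^2 .
$$
Let $\varpi$ be the standard normal density. Apply the instrument with outcome $t\in\mathbb R$ and Kraus operators $\varpi(t-\hat m)^{1/2}$. For a purification $\psi$ of the input,
$$
\int\big\|\big(\varpi(t-\hat m)^{1/2}-\varpi(t-m)^{1/2}\big)\psi\big\|^2dt=2\,\mathbb E\big(1-e^{-(\hat m-m)^2/8}\big)\le C\delta^2 .
$$
The joint output is thus within $C\delta$ of $\mathcal N(m,1)$ tensored with the input. ∎

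**Proof of Lemma B.6.** The inverse of $F$ satisfies the same hypotheses, so one direction suffices. Multiply $F-\mathrm{id}$ by a smooth cutoff equal to one near $0$, and compose it with the projection $P$ of $\mathcal M$ onto $\mathcal S^\circ$. The resulting map $G$ has bounded second derivatives, and $G(0)=0$, $G'(0)=0$.

Append a standard normal variable to $\Phi(\sqrt nx)$ and apply $\mathsf L_\delta$. Up to an error $C\delta$, we obtain a mixture of states $[w]$ with $Pw=\sqrt nx$. It suffices to map each of them to within $C\delta$ of $[w+m]$, where $m=\sqrt nG(x)$. We then apply $\mathsf R$ and discard the extra coordinate.

Add a vacuum copy of the finitely many modes, with annihilators $b$. The coordinates of $\hat y=a+b^*$ are commuting normal operators. In the joint vacuum $\Omega$, their law is $\mathcal N_{\mathbb C}(0,1)$. Let $\varpi$ be the standard normal density on the real space $\mathcal M$. Use the channel with Kraus operators
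$$
W(\sqrt\delta\,s)\ \varpi\big(s-\sqrt{n/\delta}\;G(\hat y/\sqrt n)\big)^{1/2},\qquad s\in\mathcal M,
$$
and then discard the added modes.

Substitute $s+m/\sqrt\delta$ for $s$. Up to a phase, the output vector for $s$ is $W(w+m)\psi(s)$, where
$$
\psi(s)=W(\sqrt\delta\,s)\,\varpi\big(s-Z(\hat y)/\sqrt\delta\big)^{1/2}\Omega,\qquad
Z(y)=\sqrt n\,\big(G(x+y/\sqrt n)-G(x)\big).
$$
We have $|Z(y)|+|Z'(y)|\le C\delta(1+|y|^2)$. It follows that $\big\||Z(\hat y)|^2\Omega\big\|\le C\delta^2$.

Each real component $Z_k$ also satisfies $\|(W(\xi)-1)Z_k(\hat y)\Omega\|\le C\delta|\xi|$. Indeed, the commutator of the generator of $W(\xi)$ with $Z_k(\hat y)$ is a directional derivative of $Z_k$. On $\Omega$, the generator acts as a linear function of $\hat y^*$.

Taylor's formula for translates of $\varpi^{1/2}$ in $L^2(ds)$, together with (2), now gives
$$
\psi(s)=\varpi(s)^{1/2}\Big(\Omega+\sqrt\delta\,a^*(s)\Omega+\frac{s\cdot Z(\hat y)}{2\sqrt\delta}\,\Omega\Big)+O(\delta)\qquad\text{in }L^2(ds).
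$$
The two correction terms have $L^2$-norm $O(\sqrt\delta)$ and are odd in $s$. Their cross terms with $\Omega$ integrate to zero. Hence $\int|\psi(s)\rangle\langle\psi(s)|\,ds$ is within $C\delta$ of $|\Omega\rangle\langle\Omega|$, as required. ∎
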